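\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title{Exponential decay of vacuum entanglement in CFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider two balls of radius $R$ at distance $L\gg R$ in a conformal quantum field theory. We prove that their vacuum entanglement decays faster than any power of $L/R$, and no faster than exponentially. It lies between two exponentials in $L/R$ if the spacetime dimension is at least four, and also in chiral and in rational two-dimensional theories.

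Besides the usual axioms, we only assume that the partition function is finite at some temperature. The exponential upper bound is derived from a Bekenstein-type inequality.
\end{abstract}

\section{Introduction}

In 2009, Marcovitch, Retzker, Plenio and Reznik \cite{MRPR} found numerically that the vacuum entanglement of a massless free field between two intervals behaves as
\begin{equation}\label{law}
E\approx e^{-\kappa L/R}\,,\qquad L\gg R\,.
\end{equation}
Here $R$ is the size of the intervals, $L$ their distance, and $E$ the logarithmic negativity \cite{ViW}. This is surprising, because in a scale invariant theory correlation functions and mutual information decay only as powers of $L/R$. The same behaviour was observed in critical spin chains \cite{WMB} and for the free scalar field in higher dimensions, see \cite{KS}.

Calabrese, Cardy and Tonni \cite{CCT} then predicted that the negativity decays faster than any power in every two-dimensional CFT, and the prediction was extended to all dimensions in \cite{PW}. The argument continues a series term by term in the number of replicas. All terms vanish in the limit, so it yields neither a proof nor a rate. Recently, \eqref{law} was derived analytically for the free chiral current \cite{AHRT} and for the free massless field in two dimensions \cite{PHJ}, by methods that use the Gaussian form of the vacuum.

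The general theorems are far from \eqref{law}. Verch and Werner \cite{VW} proved that the vacuum is entangled at every distance, without an estimate; for the free field, a lower bound of the form $e^{-(L/R)^3}$ is given in \cite{RRS}. Hollands and Sanders \cite{HS} bounded the relative entropy of entanglement in a CFT by a fixed power of $R/L$. Whether this entropy is in general much smaller than the mutual information was asked in \cite{TUU}, and left undecided there.

We shall prove the prediction of \cite{CCT,PW} in every dimension, together with an exponential lower bound. If the conformal Hamiltonian $H$ satisfies $\Tr e^{-\beta H}<\infty$ for some $\beta$, then for large $L/R$
\begin{equation}\label{i1}
e^{-CL/R}\le E\le C_n\,(R/L)^n\,,\qquad n=1,2,\dots
\end{equation}
If the spacetime dimension is at least four, or the theory is chiral, or two-dimensional and rational, we obtain the exponential law itself:
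\begin{equation}\label{i2}
e^{-CL/R}\le E\le e^{-cL/R}\,.
\end{equation}
In three spacetime dimensions we get $E=\exp\big(-(L/R)^{1+o(1)}\big)$. In all these statements $E$ may be the logarithmic negativity, the relative entropy of entanglement, or the norm distance from the separable states.

Our starting point is Longo's proof \cite{L} of the Bekenstein-type bound
\[
S(\f\|\om)\le 2\pi R\,\langle P\rangle
\]
for a state $\f$ localized in a region of width $2R$. There, the relative entropy of a local excitation is written as a modular energy, and modular energy is traded for true energy by comparing the modular operators of nested regions. We apply this idea to conditioned vacua.

Roughly, the argument runs as follows. Condition the vacuum on an event of probability $e^{-\La}$ observed outside a ball of radius $T$. The comparison of modular operators shows that only an energy of order $\La/T$ becomes available near the centre. By a bound of Bekenstein type, the conditioned state cannot then be sharply distinguished from the vacuum on the unit ball, unless $\La\gtrsim T$. Correlations this weak can be reproduced by a mixture of product states. So the entanglement is confined to exponentially rare events.

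Section \ref{prel} develops these estimates, with one proof deferred to the Appendix. The bounds \eqref{i1} and \eqref{i2} are proved in Section \ref{mainsec}, and the last section lists what remains open.

\section{Preliminaries}\label{prel}

Scalar products are linear in the second variable. An \emph{effect} is an operator $b$ with $0\le b\le1$. The letters $c,C$ denote positive constants that may change from line to line, and depend at most on the theory under consideration.

In the first two subsections, $M$ is a von Neumann algebra on $\HH$ with a cyclic and separating unit vector $\Om$, and $\om=(\Om,\cdot\,\Om)$. We write $\Delta$, $J$ and $\sigma_t=\Ad\Delta^{it}$ for the modular objects, see \cite{Tak}.

\subsection{Order for normal functionals}

The following is a standard smoothing argument.

\begin{lemma}\label{dom}
$(a)$ Let $\xi\in\HH$ and $t,\e>0$. If $(\xi,b\xi)\le t\,\om(b)+\e$ for all effects $b\in M$, there is $y\in M'$ with $\|y\|\le\sqrt t$ and $\|\xi-y\Om\|\le\sqrt\e$.

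$(b)$ Let $\f\in M_*$ be hermitian and $0<\e\le1$. If $|\f(b)|\le\om(b)+\e$ for all effects $b\in M$, then $\f=\mu+\nu$ with $\mu,\nu\in M_*$ hermitian, $\pm\mu\le\om$ and $\|\nu\|\le4\sqrt\e$.
\end{lemma}

\begin{proof}
Let $\zeta_\chi$ be the vector in the natural cone representing a positive $\chi\in M_*$. We use the Powers--St{\o}rmer inequality $\|\zeta_\chi-\sqrt t\,\Om\|^2\le\|\chi-t\om\|$.

$(a)$ Put $\f=(\xi,\cdot\,\xi)$ and $\chi=t\om+(\f-t\om)_+$. Then $\|\chi-t\om\|\le\e$. Since $\f\le\chi$, we have $\xi=w\zeta_\chi$ for a contraction $w\in M'$. Take $y=\sqrt t\,w$.

$(b)$ Put $\chi=\om+(\f-\om)_++(-\f-\om)_+$. Then $\|\chi-\om\|\le2\e$. Since $\pm\f\le\chi$, we have $\f=(\zeta_\chi,\cdot\,w\zeta_\chi)$ for a selfadjoint contraction $w\in M'$. Take $\mu=(\Om,\cdot\,w\Om)$. Then $\|\f-\mu\|\le\sqrt{2\e}\,(1+\sqrt3)\le4\sqrt\e$.
\end{proof}

\subsection{Entropy and modular energy}

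We denote Araki's relative entropy by $S(\psi\|\om)$. It decreases under restriction to a subalgebra, and $S(\psi\|\om)\le\La$ if $\psi$ is a state with $\psi\le e^\La\om$. Let $\delta=\frac d{dt}\sigma_t|_{t=0}$.

We recall some perturbation theory \cite[Ch.~12]{OP}. For $k=k^*\in M$, there is a faithful positive functional $\om^k\in M_*$ whose Connes cocycle with respect to $\om$ has derivative $ik$ at zero. Its modular group has generator $\delta+i[k,\cdot\,]$. For every normal state $\psi$ one has $S(\psi\|\om^k)=S(\psi\|\om)-\psi(k)$ and
\begin{equation}\label{gibbs}
\psi(k)-S(\psi\|\om)\le\log\om^k(1)\le\log\om(e^k)\,.
\end{equation}
The first inequality is an equality for $\psi=\om^k/\om^k(1)$.

If $u\in M$ is a unitary in the domain of $\delta$, the state $\om(u\cdot u^*)$ has cocycle $u^*\sigma_t(u)$, so it equals $\om^k$ with $k=-iu^*\delta(u)$. With $\psi_u=\psi(u^*\cdot u)$, this gives the entropy balance formula of \cite{JP}:
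\begin{equation}\label{balance}
S(\psi_u\|\om)=S(\psi\|\om)+i\,\psi\big(u^*\delta(u)\big)\,.
\end{equation}
The case $\psi=\om$ is the identity between relative entropy and modular energy used in \cite{L}.

\begin{lemma}\label{speed}
Let $\La\ge1$, and let $\psi\le e^\La\om$ be a state of $M$. Then
\[
\Big|\frac d{dt}\psi(\sigma_t(x))\Big|\le6\La\|x\|\,,\qquad x\in M\,.
\]
\end{lemma}

\begin{proof}
We have $\psi=(a\Om,\cdot\,\Om)$ with $a\in M'$, $0\le a\le e^\La$. Let $\|x\|\le1$. As $x\Om\in D(\Delta^{1/2})$ and $a\Om\in D(\Delta^{-1/2})$, the function $F(t)=(a\Om,\Delta^{it}x\Om)$ extends analytically to the strip $|\Im z|\le1/2$, where it is bounded by $e^\La$. On the real line $|F|\le1$. By the three lines theorem, $|F(z)|\le e^{2\La|\Im z|}$. Cauchy's estimate on a circle of radius $1/(2\La)$ gives $|F'(t)|\le2e\La$.
\end{proof}

\subsection{Conformal nets}

By a \emph{conformal net} on $\RR^{1+d}$ we mean a local net $\A$ of von Neumann algebras on a Hilbert space $\HH$, covariant under a positive energy unitary representation $U$ of the universal cover of the finite-dimensional conformal group. The vacuum vector $\Om$ is cyclic and spans the translation invariant vectors, and $\HH\ne\CC\Om$. We include M\"obius covariant chiral nets as the case $d=0$. The light ray then plays the role of the time axis, double cones are intervals, and the algebras of disjoint intervals commute.

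We write $|p|=|p_0|+|\vec p\,|$, so $B_R=\{|p|<R\}$ is the double cone of radius $R$. The forward light cone is $V_+$, and $e_0,\dots,e_d$ is the standard basis.

We use the following known facts, see \cite{BGL}. The net extends to the conformal completion of spacetime, where Haag duality holds for double cones. The vacuum is cyclic and separating for the algebras of double cones and light cones, and their modular groups act geometrically. In particular, the modular group of $\A(V_++p)$ is the dilation by $e^{-2\pi t}$ with centre $p$. Finally, both the dilations and the translations along a timelike ray tend weakly, at infinity, to the projection onto $\CC\Om$.

The M\"obius transformations of the time axis form a subgroup of the conformal group. Its rotation generator is the \emph{conformal Hamiltonian} $H$, and $\ker H=\CC\Om$. We assume throughout that
\begin{equation}\label{trace}
\Tr e^{-\beta H}<\infty\quad\text{for some }\beta>0\,.
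\end{equation}
This is automatic for diffeomorphism covariant chiral nets \cite[Thm.~B]{HT}.

From now on $M=\A(B_1)$. Let $D_s$ implement the dilation by $e^{-s}$ and put $\alpha_s=\Ad D_s$, so that $\alpha_s(M)=\A(B_{e^{-s}})$. Set
\[
\iota(x)=\Delta^{1/4}x\Om\,,\qquad x\in M\,.
\]
The map $\iota$ has dense range, $J\iota(x)=\iota(x^*)$, and $\|\iota(x)\|^2\le\|x\Om\|\,\|x^*\Om\|$.

The bound in \cite{L} comes from the analytic family of contractions $\Delta_{\tilde B}^{iz}\Delta_B^{-iz}$ attached to an inclusion $B\subset\tilde B$. For concentric double cones, its value at $z=-i/4$ is given by the Schroer--Wiesbrock formula $\Delta^{1/4}D_s\Delta^{-1/4}\subset e^{-sH}$, $s\ge0$. This is proved in \cite[Sect.~2]{BDL} for every positive energy representation of the universal cover of the M\"obius group. Thus
\begin{equation}\label{SW}
\iota(\alpha_s(x))=e^{-sH}\iota(x)\,,\qquad x\in M,\ s\ge0\,.
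\end{equation}
It follows that $J$ commutes with $H$. We fix an orthonormal basis $v_0=\Om,v_1,v_2,\dots$ with $Jv_i=v_i$ and $Hv_i=h_iv_i$, where $0=h_0<h_1\le h_2\le\cdots$. The functionals $\f_i=(v_i,\iota(\cdot))\in M_*$ are hermitian, $\|\f_i\|\le1$, and $\f_0=\om$.

The vacuum correlations between $\alpha_s(M)$ and $M'$ are described by the bilinear form
\begin{equation}\label{form}
\om_s(x,y)=\om\big(\alpha_s(x)Jy^*J\big)=\big(\iota(y^*),e^{-sH}\iota(x)\big)=\sum_ie^{-sh_i}\f_i(x)\f_i(y)
\end{equation}
on $M\times M$, cf.\ \cite{HS}. Note that $\om_s$ is symmetric.

\begin{lemma}\label{eig}
If $n\ge h_i$, there is $y=y^*\in M$ such that $\iota(y)-v_i$ belongs to the spectral subspace of $H$ for $(n,\infty)$.
\end{lemma}

\begin{proof}
The real subspace $\iota(M_{\rm s.a.})$ is dense in $\{\xi:J\xi=\xi\}$. So its projection to the real span of $\{v_j:h_j\le n\}$ is dense. This span is finite-dimensional, hence the projection is onto.
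\end{proof}

\subsection{A Bekenstein-type bound for conditioned vacua}

Call an operator \emph{smooth} if its orbit under the group of translations and dilations is $C^\infty$ in norm. Smooth operators form a $*$-algebra, stable under holomorphic functional calculus. We write $x(p)=U(p)xU(-p)$, and $\partial_qx$ for the derivative of $x(tq)$ at $t=0$.

The next lemma is the comparison between modular energy and energy. The quantity $i\psi(u^*\partial_qu)$ is the energy, in the direction $q$, that the operation $u$ extracts from the state $\psi$.

\begin{lemma}\label{energy}
Let $\La\ge1$, let $\psi\le e^\La\om$ be a state of $\A(V_++p)$, and let $q\in\overline{V_+}$. If $u,x\in\A(V_++p+q)$ are smooth and $u$ is unitary, then
\[
2\pi i\,\psi(u^*\partial_qu)\le\La\,,\qquad|\psi(\partial_qx)|\le2\La\|x\|\,.
\]
\end{lemma}

\begin{proof}
Label modular objects and vacuum relative entropies by the apex of the cone. We have the Borchers relation $\Delta_{p+q}^{it}=U\big((1-e^{-2\pi t})q\big)\Delta_p^{it}$, so $\delta_{p+q}-\delta_p=2\pi\partial_q$ on smooth operators. The second inequality now follows from Lemma \ref{speed}, applied to both cones. For the first one, monotonicity and \eqref{balance} give
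\[
0\le S_p(\psi_u)-S_{p+q}(\psi_u)=S_p(\psi)-S_{p+q}(\psi)-2\pi i\,\psi(u^*\partial_qu)\,,
\]
while $S_p(\psi)\le\La$ and $S_{p+q}(\psi)\ge0$.
\end{proof}

We shall consider the following condition.

\medskip\noindent
(R)\quad \emph{$\A$ has a conformal subnet $\A_0$ of finite index whose algebras commute also at timelike separation.}
\medskip

\noindent
Finite index means that the vacuum preserving conditional expectation $\mathsf e:\A(B)\to\A_0(B)$, with $B$ a double cone, satisfies $\mathsf e(b)\ge c\,b$ for $b\ge0$. Every chiral net satisfies (R), with $\A_0=\A$. So does every two-dimensional net that is a finite index extension of a tensor product of two chiral nets, as the rational models are.

In the rest of this section we suppose that \emph{$d\ge2$ or {\rm(R)} holds}. For $T\ge100$ we put
\[
N_T=\A(V_+-Te_0)\,,\qquad
\ell(T)=\begin{cases}1&\text{if $d\ge3$ or (R) holds,}\\ \log T&\text{otherwise.}\end{cases}
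\]

\begin{theorem}\label{bek}
Let $\La\ge1$, and let $\psi\le e^\La\om$ be a state of $N_T$. If $b\in\A(B_{10})$ is an effect with $\psi(b)\ge3/4$, then
\[
-\log\om(b)\le C\Big(1+\ell(T)\frac\La T\Big)\,.
\]
\end{theorem}

The left-hand side measures how well the test $b$ tells $\psi$ from the vacuum, and $\La/T$ is the available energy by Lemma \ref{energy}. Since $\psi$ is not localized, the theorem of \cite{L} does not apply to it. We prove Theorem \ref{bek} in Appendix \ref{app}.

\begin{corollary}\label{holder}
There is $c_0\in(0,1/2]$ such that, with $\gamma(T)=c_0/\ell(T)$,
\begin{equation}\label{hol}
\om(ab)\le C\,\om(a)^{1-1/T}\,\om(b)^{\gamma(T)}
\end{equation}
for all $T\ge100$ and all effects $a\in N_T'$, $b\in M$.
\end{corollary}

\begin{proof}
We may assume $\om(ab)>0$. Let $\xi=\om(a)^{-1/2}a^{1/2}\Om$, let $\psi$ be its vector state on $N_T$, and put $\La=1-\log\om(a)$. Then $\psi\le e^\La\om$. Let $n$ be the least integer with
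\[
n\ge\max\{n_0,\ \La/T,\ -\log\psi(b)\}\,,
\]
where $n_0$ is a large constant. We shall condition $\psi$ on a smeared version of $b$.

Let $\kappa=e^4$, and consider the probability density
\[
g(t)=Z^{-1}\Big(\frac{\sin\kappa t}{\kappa t}\Big)^{2n}\,.
\]
Here $c/\sqrt n\le Z\le\pi/\kappa$. Therefore $g(t)\ge1$ for $|t|\le c/\sqrt n$, and $\int_{|t|>1}g\le Ce^{-8n}$. In this proof, $\sigma$ and $J$ refer to $N_T$. Put
\[
y=\int_\RR g(t)\,\sigma_{t/T}(b)\,dt\,,\qquad y_0=\int_{-1}^1g(t)\,\sigma_{t/T}(b)\,dt\,.
\]
Then $\|y-y_0\|\le Ce^{-8n}$. Moreover $y_0\in\A(B_{10})$, because $T(e^{2\pi/T}-1)+e^{2\pi/T}<10$.

The function $t\mapsto\psi(\sigma_{t/T}(b))$ is non-negative and is at least $e^{-n}$ at $t=0$. By Lemma \ref{speed}, it has Lipschitz constant at most $6n$. Hence
\[
\|y\xi\|\ge\psi(y)\ge\frac{e^{-2n}}{12n}\ge e^{-3n}\,.
\]
Let $\psi'$ be the state of $N_T$ given by $y\xi/\|y\xi\|$. The Fourier transform of $g$ is supported in $[-2n\kappa,2n\kappa]$. So $\sigma_z(y)$ is entire of exponential type at most $2n\kappa T$, and it is bounded by $1$ for real $z$. By the Phragm\'en--Lindel\"of theorem, $\|\sigma_{-i/2}(y)\|\le e^{n\kappa T}$. Since
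\[
y\xi=\om(a)^{-1/2}\,a^{1/2}J\sigma_{-i/2}(y)J\,\Om\,,
\]
and the operator on the right belongs to $N_T'$, we get $\psi'\le e^{\La'}\om$ with $\La'=\La+6n+2n\kappa T\le CnT$.

Let $b'\in\A(B_{10})$ be the spectral projection of $y_0$ for $[e^{-4n},\infty)$. We have
\[
\|(1-b')y\xi\|\le e^{-4n}+Ce^{-8n}\le\tfrac12\|y\xi\|\,,
\]
so $\psi'(b')\ge3/4$. On the other hand, $\om(b')\le e^{4n}\om(y_0)\le e^{4n}\om(b)$. Theorem \ref{bek}, applied to $\psi'$ and $b'$, gives $-\log\om(b)\le C\ell(T)\,n$. For a suitable $c_0$, this reads $\om(b)^{\gamma(T)}\ge e^{-n}$.

Finally, $n\le1+n_0+\La/T-\log\psi(b)$. Thus $\psi(b)\le Ce^{\La/T}\om(b)^{\gamma(T)}$, which is \eqref{hol}.
\end{proof}

\subsection{A hypercontractive estimate}

If $T=\cosh s$, a M\"obius transformation carries $(-1,1)\subset(-T,\infty)$ onto $(-e^{-s},e^{-s})\subset(-1,1)$. It therefore carries $M\subset N_T$ onto $\alpha_s(M)\subset M$. So Corollary \ref{holder} says that
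\begin{equation}\label{hol2}
\|\alpha_s(x)w\Om\|\le C\,\|x\Om\|^{\gamma(T)}\,\|w\Om\|^{1-1/T}\,,\qquad T=\cosh s\ge100\,,
\end{equation}
for all contractions $x\in M$, $w\in M'$. As $\om_s$ is symmetric, \eqref{hol2} also holds with the two exponents exchanged. Fix $T_1=\cosh s_1\ge 100$ so large that $\gamma(T_1)>1/T_1$, and take the geometric mean of the two inequalities. We get a constant $\theta\in(1/2,2/3]$ such that
\begin{equation}\label{hol3}
\|\alpha_{s_1}(x)w\Om\|\le C\big(\|x\Om\|\,\|w\Om\|\big)^\theta\,.
\end{equation}

We say that $\xi\in\HH$ is of \emph{class} $(\gamma,A)$ if $\|x\xi\|\le A\|x\Om\|^\gamma$ for all contractions $x\in M$.

\begin{lemma}\label{improve}
Let $\xi$ be of class $(\gamma,A)$, with $0<\gamma\le\theta$.

$(a)$ The vector $D_{s_1}^*\xi$ is of class $\big(\min\{2\theta\gamma,\theta\},\,CA/\gamma\big)$.

$(b)$ If $\gamma=\theta$, then $|(\xi,x\xi)|\le CA^2\|\iota(x)\|$ for all $x\in M$.
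\end{lemma}

\begin{proof}
We may take $A=1$. For an effect $b\in M$ and $t>0$,
\[
(\xi,b\xi)\le\om(b)^\gamma\le t\,\om(b)+t^{-\gamma/(1-\gamma)}\,.
\]
Lemma \ref{dom}$(a)$ with $t=e^{2j}$, $j=0,1,\dots$, gives $y_j\in M'$ with $\|y_j\|\le e^j$ and $\|\xi-y_j\Om\|\le e^{-j\gamma/(1-\gamma)}$. Write $y_j-y_{j-1}=9e^jw_j$, where $y_{-1}=0$. As $\gamma/(1-\gamma)\le2$, we obtain
\[
\xi=9\sum_{j\ge0}e^jw_j\Om\,,\qquad\|w_j\|\le1\,,\qquad\|w_j\Om\|\le e^{-j/(1-\gamma)}\,.
\]

$(a)$ Let $x\in M$ be a contraction and $\tau=\min\{2\gamma,1\}$. Combine \eqref{hol3}, with weight $\tau$, and the trivial bound $\|\alpha_{s_1}(x)w_j\Om\|\le\|w_j\Om\|$, with weight $1-\tau$. This gives
\[
e^j\|\alpha_{s_1}(x)w_j\Om\|\le C\|x\Om\|^{\tau\theta}\exp\Big(-j\,\frac{\gamma-\tau(1-\theta)}{1-\gamma}\Big)\le C\|x\Om\|^{\tau\theta}e^{-j(2\theta-1)\gamma}\,.
\]
Now sum over $j$.

$(b)$ We have $(w_j\Om,xw_k\Om)=(\Delta^{-1/4}w_k^*w_j\Om,\iota(x))$, and
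\[
\|\Delta^{-1/4}w_k^*w_j\Om\|^2\le\|w_k^*w_j\Om\|\,\|w_j^*w_k\Om\|\le e^{-(j+k)/(1-\theta)}\,.
\]
The series $\sum_{j,k}e^{j+k}e^{-(j+k)/(2-2\theta)}$ converges because $\theta>1/2$.
\end{proof}

\begin{proposition}\label{hyper}
Let $T\ge100$ and put $\ell_1=(1+\log\ell(T))^2$. There are $s_0\in[0,\log T+C\ell_1]$ and $A\in[1,e^{C\ell_1}]$ such that, for all effects $a\in M$,
\[
\|e^{-s_0H}\iota(a)\|\le A\,\om(a)+e^{-T/2}\,.
\]
\end{proposition}

\begin{proof}
If $\om(a)<e^{-T}$, then $\|\iota(a)\|\le\|a\Om\|\le e^{-T/2}$, and there is nothing to prove. Let $\om(a)\ge e^{-T}$ and $T=\cosh s$. By \eqref{hol2}, the vector
\[
\xi=\om(a)^{-1/2}D_s^*Ja^{1/2}J\Om
\]
is of class $(\gamma(T),C)$. Since $2\theta>1$, we reach the exponent $\theta$ after $k\le C(1+\log\ell(T))$ applications of Lemma \ref{improve}$(a)$. Thus $D_{ks_1}^*\xi$ is of class $\big(\theta,\,C(C/\gamma(T))^k\big)$. With $s_0=s+ks_1$, Lemma \ref{improve}$(b)$ gives
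\[
|\om_{s_0}(x,a)|\le e^{C\ell_1}\om(a)\,\|\iota(x)\|\,,\qquad x\in M\,.
\]
By \eqref{form}, the left-hand side is $|(e^{-s_0H}\iota(a),\iota(x))|$, and $\iota(M)$ is dense.
\end{proof}

\section{Entanglement/distance bounds}\label{mainsec}

Let $\A$ be a conformal net on $\RR^{1+d}$ satisfying \eqref{trace}, where now $d\ge0$ is arbitrary. Consider two balls in the time-zero hyperplane (two intervals, if $d=0$), with radii $R_1,R_2$ and centres at distance $L>R_1+R_2$. Define $s>0$ and the \emph{relative distance} $r$ by
\[
\cosh s=\frac{L^2-R_1^2-R_2^2}{2R_1R_2}\,,\qquad r=e^{s/2}\,.
\]
Thus $r\sim L/\sqrt{R_1R_2}$ as $L\to\infty$. A conformal map takes the two balls to the ball of radius $e^{-s}$ and the exterior of the unit ball. By covariance and duality, their algebras form a pair that is unitarily equivalent to $(\alpha_s(M),M')$, by a unitary fixing $\Om$.

For $s\ge\beta$, the series $\sum_ie^{-sh_i}\f_i\otimes\f_i$ in \eqref{form} converges absolutely in norm. On $M\bar\otimes M^{\rm op}$ it defines a normal state $\om_s$, the vacuum state of the pair. On $M\bar\otimes M$ it defines a normal hermitian functional $\om_s^\Gamma$, the \emph{partial transpose}. A positive functional is \emph{separable} if it is a norm limit of sums of products of positive normal functionals. The \emph{logarithmic negativity}, the \emph{relative entropy of entanglement} and the \emph{distance from the separable states} are
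\[
\log\|\om_s^\Gamma\|\,,\qquad\inf_\rho S(\om_s\|\rho)\,,\qquad\inf_\rho\|\om_s-\rho\|\,,
\]
where $\rho$ runs over the separable states. We write $E(r)$ for any one of these three numbers.

In finite dimensions, all states close to the maximally mixed state are separable \cite{ZHSL}. The next proposition is an approximate substitute for this fact. A perturbative argument in the same spirit appears in \cite{TUU}.

\begin{proposition}\label{crit}
Let $s_0\ge0$, $A\ge1$ and $0<\e\le1$. Suppose that
\begin{equation}\label{star}
\|e^{-s_0H}\iota(a)\|\le A\,\om(a)+\e
\end{equation}
for all effects $a\in M$. Then $E(r)\le C\sqrt\e$ whenever $\log r\ge s_0+C(1+\log A)$.
\end{proposition}

\begin{proof}
By \eqref{star}, we have $e^{-s_0h_i}|\f_i(a)|\le A(\om(a)+\e)$. So Lemma \ref{dom}$(b)$ gives
\[
e^{-s_0h_i}\f_i=A(\mu_i+\nu_i)\,,\qquad\pm\mu_i\le\om\,,\qquad\|\nu_i\|\le4\sqrt\e\,.
\]
Put $p_i=A^2e^{-(s-2s_0)h_i}$ for $i\ge1$. Under the stated condition on $r=e^{s/2}$,
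\[
\sum_{i\ge1}p_i\le A^2e^{-(s-2s_0-\beta)h_1}\Tr e^{-\beta H}\le1\,.
\]
Therefore the functional $\rho_0=\om\otimes\om+\sum_ip_i\,\mu_i\otimes\mu_i$ is separable. Indeed,
\[
\rho_0=\Big(1-\sum_ip_i\Big)\om\otimes\om+\frac12\sum_{i,\pm}p_i\,(\om\pm\mu_i)\otimes(\om\pm\mu_i)\,.
\]
The remainder is
\[
\om_s-\rho_0=\sum_ip_i\,(\mu_i\otimes\nu_i+\nu_i\otimes\mu_i+\nu_i\otimes\nu_i)\,,
\]
and the norms of its terms add up to at most $\eta=24\sqrt\e$. In particular $\rho_0(1)\le1+\eta$. As $\rho_0^\Gamma$ is positive, $\|\om_s^\Gamma\|\le1+2\eta$.

Next, replace each term $\mu\otimes\nu$ of the remainder by the larger functional $|\mu|\otimes|\nu|$. This produces a separable $\rho_1\ge\om_s$ with $\rho_1(1)\le1+2\eta$. For the state $\rho=\rho_1/\rho_1(1)$, we get $S(\om_s\|\rho)\le\log(1+2\eta)$ and $\|\om_s-\rho\|\le4\eta$.
\end{proof}

For the lower bound we use the kind of entanglement witness employed in \cite{RRS,VW}, built from an operator that lowers the modular energy by an amount of order $r$.

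\begin{proposition}\label{lower}
For $s\ge\beta$ we have $E(r)\ge e^{-Cr}$.
\end{proposition}

\begin{proof}
Put $v=v_1$ and $h=h_1$. For $x\in M$, let $z=x\otimes1-1\otimes x\in M\bar\otimes M$. By \eqref{form},
\begin{equation}\label{wit}
\om_s^\Gamma(z^*z)=2\|x\Om\|^2-2\big(\iota(x),e^{-sH}\iota(x)\big)\le2\|x\Om\|^2-2r^{-2h}|(v,\iota(x))|^2\,.
\end{equation}
We shall find $x$ with $\|x\|\le e^{Cr}$ for which this is at most $-1$.

The vector $v$ is a lowest weight vector of weight $h$ for the M\"obius group, so $(v,\Delta^{it}v)=(\cosh\pi t)^{-2h}$. The spectral measure of $\log\Delta$ in $v$ thus has a density proportional to $|\Gamma(h+iu/2\pi)|^2$. By Stirling's formula, this density is at least $c\,u^{2h-1}e^{-u/2}$ for $u\ge1$. Fix $g\in C_c^\infty(1,2)$ with $0\le g\le1$, $g\ne0$. For $\lambda\ge1$, put $G=g(\lambda^{-1}\log\Delta)$. Then
\[
m:=(v,G\Delta^{1/2}v)\ge c\,\lambda^{2h}\,.
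\]

Take $y$ from Lemma \ref{eig} with $i=1$, $n=h+1$, and put $y_\lambda=e^{\lambda h}\alpha_\lambda(y)$. By \eqref{SW},
\[
\|y_\lambda\|\le Ce^{\lambda h}\,,\qquad\|\iota(y_\lambda)-v\|\le Ce^{-\lambda}\,.
\]
Write $F(u)=g(u/\lambda)e^{u/2}$ as $\int\hat F(t)e^{itu}dt$. We have $\|\hat F\|_1\le C(\|F\|_2+\|F'\|_2)\le Ce^{2\lambda}$. Define $x=\int\hat F(t)\sigma_t(y_\lambda)dt$. Then $\|x\|\le e^{C\lambda}$, and
\[
x\Om=G\Delta^{1/4}\iota(y_\lambda)\,,\qquad\iota(x)=G\Delta^{1/2}\iota(y_\lambda)\,.
\]
Both $G\Delta^{1/4}$ and $G\Delta^{1/2}$ have norm at most $e^\lambda$, and $G^2\le G$. Hence
\[
\|x\Om\|\le\sqrt m+C\,,\qquad|(v,\iota(x))|\ge m-C\,.
\]
Choose $\lambda=C_1r$. Then $m\ge r^{-2h}m\ge c\,C_1^{2h}$, so \eqref{wit} is at most $-1$ if the constant $C_1$ is large enough.

Now rescale $x$ to have norm one, so that $\om_s^\Gamma(z^*z)=-\eta$ with $\eta\ge e^{-Cr}$. As $\|1-z^*z/2\|\le1$, we have $\|\om_s^\Gamma\|\ge1+\eta/2$. If $\rho$ is a separable state, then $\rho^\Gamma(z^*z)\ge0$. Since $z^*z$ is a sum of four elementary tensors of norm one, $\|\om_s-\rho\|\ge\eta/4$. Pinsker's inequality then gives $S(\om_s\|\rho)\ge\eta^2/32$.
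\end{proof}

We can now prove \eqref{i1} and \eqref{i2}.

\begin{theorem}\label{main}
Let $\A$ be a conformal net on $\RR^{1+d}$, $d\ge0$, with $\Tr e^{-\beta H}<\infty$ for some $\beta>0$. Let $E(r)$ be the logarithmic negativity, the relative entropy of entanglement, or the distance from the separable states, of the vacuum on two balls at relative distance $r$. The following hold for all sufficiently large $r$.

$(a)$ For every $n$ there is $C_n$ such that
\[
e^{-Cr}\le E(r)\le C_n\,r^{-n}\,.
\]

$(b)$ If $d\ge3$, or if {\rm(R)} holds, in particular if $\A$ is chiral, then
\[
e^{-Cr}\le E(r)\le e^{-cr}\,.
\]

$(c)$ If $d=2$, then $E(r)\le\exp\big(-r\,e^{-C(\log\log r)^2}\big)$.
\end{theorem}

\begin{proof}
The lower bounds are Proposition \ref{lower}.

$(a)$ For each of the finitely many $i$ with $h_i\le2n$, Lemma \ref{eig} gives $y_i=y_i^*\in M$ such that $\zeta_i=\iota(y_i)-v_i$ has $H$-spectrum in $(2n,\infty)$. For an effect $a\in M$ and $s_0\ge0$, we have by \eqref{form}
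\[
e^{-s_0h_i}\f_i(a)=\om\big(\alpha_{s_0}(y_i)JaJ\big)-\big(e^{-s_0H}\zeta_i,\iota(a)\big)\,.
\]
The first term has modulus at most $\|y_i\|\,\om(a)$, because $JaJ$ is positive and commutes with $\alpha_{s_0}(y_i)$. The second one has modulus at most $e^{-2ns_0}\|\zeta_i\|$. The component of $e^{-s_0H}\iota(a)$ with $H>2n$ has norm at most $e^{-2ns_0}$. Therefore
\[
\|e^{-s_0H}\iota(a)\|\le A_n\,\om(a)+A_n\,e^{-2ns_0}\,,
\]
with $A_n\ge1$ independent of $s_0$. Apply Proposition \ref{crit} with $s_0=\log r-C(1+\log A_n)$.

$(b)$, $(c)$ By Propositions \ref{hyper} and \ref{crit}, there is a constant $C_2$ such that
\[
E(r)\le Ce^{-T/4}\qquad\text{if }T\ge100\text{ and }\log r\ge\log T+C_2\big(1+\log\ell(T)\big)^2\,.
\]
In case $(b)$ we have $\ell(T)=1$, and we take $T=e^{-C_2}r$. In case $(c)$ we take $T=r\exp\big(-C_2(1+\log\log r)^2\big)$.
\end{proof}

\section{Final comments}

The shape of the regions plays no role in the form of the bounds. Each of the three quantities decreases under restriction to subalgebras. So Theorem \ref{main} holds, with $r$ replaced by the distance and with constants depending on the shapes, for any two fixed, non-empty, bounded open space regions that are moved apart.

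The upper bounds cannot be uniform over all theories, because the logarithmic negativity is additive under tensor products of nets. They also concern commuting observable algebras. The fermionic negativity, which involves the anticommuting fields, is found in \cite{PW} to decay as a power.

The proof of part $(a)$ is a noncommutative relative of the fact that the eigenfunctions of a compact symmetric Markov semigroup belong to $L^p$ for all $p<\infty$ \cite{Da}. It gives no control on the constants $A_n$. The exponential rate comes from the Bekenstein-type bound.

Some questions are left open. We have not proved a purely exponential upper bound for $d=1,2$ when (R) fails. For $d=2$ the loss comes from the logarithm in the planar Sobolev inequality, and for $d=1$ we only have part $(a)$. Nor do we prove that $-r^{-1}\log E(r)$ has a limit. For the negativity of the free field in two dimensions, the limit is computed in \cite{PHJ}.

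\appendix
\section{Appendix}\label{app}

We prove Theorem \ref{bek}. For $d\ge2$, we first turn the test $b$ into an observable with controlled derivatives. We write $\partial_\mu=\partial_{e_\mu}$.

\begin{lemma}\label{logl}
Let $b$ be a smooth effect and $K\ge1$. There is a probability density $k$, supported in $\overline{B_1}$ and with $\int|p|\,k(p)dp\le C/K$, such that the operators
\[
\bar b=\int k(p)\,b(p)\,dp\,,\qquad V=\log(e^{-K}+\bar b)
\]
satisfy $\|\partial_\mu V\|+\|[V,\partial_\mu V]\|\le CK$ for $\mu=0,\dots,d$.
\end{lemma}

\begin{proof}
Take $k(p)=Z^{-1}(e^{-2K|p|}-e^{-2K})_+$. The normalization satisfies $Z\ge cK^{-1-d}$, which gives the bound on the first moment. The function $k$ is Lipschitz, and $|\partial_\mu k|\le2K(k+Z^{-1}e^{-2K})$ on $B_1$. With $Q=e^{-K}+\bar b$, we get
\[
\pm\partial_\mu Q\le\int|\partial_\mu k(p)|\,b(p)\,dp\le2K\big(\bar b+CK^{1+d}e^{-2K}\big)\le CKQ\,.
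\]
So $Y=Q^{-1/2}(\partial_\mu Q)Q^{-1/2}$ has norm at most $CK$. Duhamel's formula for $Q=e^V$ gives $Y=\int_{-1/2}^{1/2}e^{t\ad V}(\partial_\mu V)\,dt$. Therefore
\[
\partial_\mu V=F_1(\ad V)Y\,,\qquad[V,\partial_\mu V]=F_2(\ad V)Y\,,
\]
where $F_1(u)=\frac{u/2}{\sinh(u/2)}$ and $F_2(u)=uF_1(u)$. These functions have exponentially decaying Fourier transforms. So $F_j(\ad V)Y=\int\hat F_j(t)\,e^{itV}Ye^{-itV}dt$ has norm at most $C\|Y\|$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{bek} for $d\ge2$}, with $\ell(T)=1$ if $d\ge3$ and $\ell(T)=\log T$ if $d=2$.
Put $K=-\log\om(b)$. We may assume $K\ge C_0(1+\La/T)$, with $C_0$ a large constant. Average $b$ over small translations and dilations against a smooth probability density. This does not change $\om(b)$, so we may assume that $b$ is smooth, $b\in\A(B_{11})$ and $\psi(b)\ge7/10$. Let $\bar b,V\in\A(B_{12})$ be as in Lemma \ref{logl}, and put
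\[
f(p)=\psi(V(p))-\om(V)\,.
\]
We consider $f$ on the discs
\[
\Sigma_\tau=\{(\tau-T,\vec p\,):|\vec p\,|\le\tau/2\}\,,\qquad\tau\ge T\,.
\]
Since $\tau/4>12$, we have
\begin{equation}\label{geo}
B_{12}+p\subset V_+-Te_0+q\qquad\text{for }p\in\Sigma_\tau,\quad q=\tfrac\tau8(e_0\pm e_j)\,.
\end{equation}

\emph{Step 1: $f$ is large near the origin.} By \eqref{geo} with $\tau=T$, and the second inequality in Lemma \ref{energy}, we have $|\psi(\partial_\mu b(p))|\le C\La/T$ for $|p|\le1$. Hence
\[
\psi(\bar b)\ge\frac7{10}-\frac{C\La}{TK}\ge\frac23\,.
\]
By concavity, $\log(e^{-K}+t)\ge-K(1-t)$ for $t\in[0,1]$, so $\psi(V)\ge-K/3$. By Jensen's inequality, $\om(V)\le\log2-K$. Thus $f(0)\ge K/2$. Since $\|\partial_\mu V\|\le CK$, there is a constant $\varrho_0\in(0,1]$ such that
\begin{equation}\label{big}
f(p)\ge K/4\,,\qquad|p|\le\varrho_0\,.
\end{equation}

\emph{Step 2: the gradient of $f$ is small.} We test the energy inequality on a sum of commuting translates, a device familiar from \cite{Bu}. Let $p_1,\dots,p_n\in\Sigma_\tau$ have mutual distances at least $25$, and put
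\[
X=\sum_k\lambda_kV(p_k)\,,\qquad u=e^{iX}\,,\qquad\partial=\partial_0\pm\partial_j\,,
\]
with $\lambda_k$ real. By locality and Lemma \ref{logl}, $\|[X,\partial X]\|\le CK\sum_k\lambda_k^2$. The operator
\[
iu^*\partial u=-\int_0^1e^{-itX}(\partial X)\,e^{itX}dt
\]
differs from $-\partial X$ by at most $\|[X,\partial X]\|$ in norm. So \eqref{geo} and the first inequality in Lemma \ref{energy} give
\[
-\sum_k\lambda_k\,\partial f(p_k)\le\frac{C\La}\tau+CK\sum_k\lambda_k^2\,.
\]
Optimizing over the $\lambda_k$, we find $\sum_k|\partial f(p_k)|^2\le CK\La/\tau$. Let the $p_k$ be the points of $\Sigma_\tau$ on a translate of the lattice $25\,\mathbb Z^d$, and integrate over the translates. Summing over $j$ and both signs, we get for the spacetime gradient
\begin{equation}\label{grad}
\int_{\Sigma_\tau}|\nabla f|^2\,d\vec p\le\frac{CK\La}\tau\,.
\end{equation}

\emph{Step 3: comparison with timelike infinity.} Let $m(\tau)$ be the mean of $f(\tau-T,\tau\vec z\,)$ over the shell $1/4\le|\vec z\,|\le1/2$. We have $\psi(V(p))=(a\Om,U(p)V\Om)$ for some $a\in N_T'$ with $\om(a)=1$. So $f$ is bounded and tends to zero along timelike rays, and $m(\tau)\to0$ as $\tau\to\infty$. By \eqref{grad} and the Cauchy--Schwarz inequality, $|m'(\tau)|\le C(K\La)^{1/2}\tau^{-(d+1)/2}$. This is integrable because $d\ge2$, and we get
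\[
|m(T)|\le C(K\La/T)^{1/2}\,.
\]
Now let $\bar f(\varrho)$ be the mean of $f$ over the sphere of radius $\varrho$ in $\Sigma_T$. For $\varrho_0\le\varrho\le T/2$, the same two inequalities give
\[
|\bar f(\varrho)-\bar f(\varrho_0)|^2\le\frac{CK\La}T\int_{\varrho_0}^{T/2}t^{1-d}\,dt\le CK\,\ell(T)\frac\La T\,.
\]
As $m(T)$ is an average of such spherical means, \eqref{big} yields
\[
K/4\le\bar f(\varrho_0)\le C\Big(K\,\ell(T)\frac\La T\Big)^{1/2}\,.
\]
Thus $K\le C\ell(T)\La/T$. \qed

\bigskip

In the remaining case we use the quantum null energy condition, in the following form. \emph{Let $N$ be a von Neumann algebra with a cyclic and separating unit vector $\Om$. Let $U(t)$ be a unitary group with positive generator that fixes $\Om$, and suppose $N(t)=U(t)NU(-t)\subset N$ for $t\ge0$. Then, for every vector state $\chi$, the relative entropy $S(\chi\|\om)$ on $N(t)$ is a convex function of $t$.} This was proved in \cite{CF} and \cite{HL} under regularity assumptions on $\chi$, and in general in \cite[Thm.~1]{F}.

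\medskip
\noindent{\bf Proof of Theorem \ref{bek} under condition (R).}
Put $K=-\log\om(b)$ and $X=K\mathsf e(b)\in\A_0(B_{10})$. By the finiteness of the index, and since $e^{Kt}\le1+e^Kt$ on $[0,1]$,
\[
\psi(X)\ge cK\,,\qquad\om(e^X)\le2\,.
\]
We now work with $\A_0$ on its own vacuum Hilbert space. Let $N(t)=\A_0(V_++te_0)$, and let $S_t$ denote the vacuum relative entropy on $N(t)$. Put $\lambda=(T+10)/20$, and let $\chi$ be the normalization of the functional $\om^{\lambda X}$ on $N(-T)$.

We claim that $\chi=\om$ on $N(10)$. Let $\sigma$ and $\sigma^\chi$ be the modular groups of $\om$ and $\chi$ on $N(-T)$, and let $x\in N(10)$. For $t\le0$, the operator $\sigma_t(x)$ stays in $N(10)$, so it commutes with $X$ by timelike commutativity. Duhamel's formula gives
\[
\sigma^\chi_t(x)-\sigma_t(x)=i\lambda\int_0^t\sigma^\chi_{t-t'}\big([X,\sigma_{t'}(x)]\big)\,dt'=0\,,\qquad t\le0\,.
\]
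So $\chi(x)=\chi(\sigma_t(x))$ for $t\le0$. As $t\to-\infty$, $\sigma_t(x)$ tends weakly to $\om(x)1$, and the claim follows.

Thus $S_{10}(\chi)=0$, and convexity on $[-T,10]$ gives $S_{-10}(\chi)\le S_{-T}(\chi)/\lambda$. Since $X\in N(-10)$, we obtain
\begin{align*}
\psi(X)-\La/\lambda&\le\psi(X)-S_{-T}(\psi)/\lambda&&(\psi\le e^\La\om)\\
&\le\chi(X)-S_{-T}(\chi)/\lambda&&(\text{$\chi$ is the maximizer in \eqref{gibbs}})\\
&\le\chi(X)-S_{-10}(\chi)&&(\text{convexity})\\
&\le\log\om(e^X)&&(\text{\eqref{gibbs} on $N(-10)$}).
\end{align*}
Hence $cK\le\log2+20\La/T$, which is the assertion with $\ell(T)=1$. \qed

\end{document}
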